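\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\def\A{\mathcal A}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\overF{\overline{\mathcal F}}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\mL{\mathcal L}
\def\RN{\mathcal{RN}}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Closed ideals yielding the weak BAP or the BAP]{The closed operator ideals that yield the weak or the classical bounded approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed operator ideal $\A$, the bounded approximation property (BAP) for $\A$ lies between the weak BAP and the BAP. We determine when it coincides with either of them. It is the weak BAP if and only if every operator in $\A$ is Asplund, which solves a problem of Lima, Lima and Oja (2010). It is the BAP if and only if $\A$ contains the identity of $\ell_\infty$. The first result rests on a single separable space whose dual has the approximation property and which fails the BAP for every closed ideal containing a non-Asplund operator. A variant of this space has a dual with the approximation property, fails the BAP and contains no copy of $\ell_1$.
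\end{abstract}

\keywords{bounded approximation properties, Banach operator ideals, Asplund operators}
\subjclass[2020]{46B28, 46B22, 47L20}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space, $1\le\lambda<\infty$ and $\A=(\A,\|\cdot\|_\A)$ is a Banach operator ideal. The symbols $\mL,\F,\overF,\K$ and $\W$ stand for the bounded, finite rank, approximable, compact and weakly compact operators. We write $\RN^{dual}$ for the \textit{Asplund operators}, those with a Radon--Nikod\'ym adjoint. An ideal is \textit{closed} if it is complete in the operator norm, and closed ideals always carry that norm.

The space $X$ has the \textit{approximation property} (AP) when some net $(S_\alpha)$ in $\F(X)$ tends to $I_X$ uniformly on compact sets. It has the $\lambda$-\textit{bounded approximation property} ($\lambda$-BAP) when the net can be taken with $\|S_\alpha\|\le\lambda$. Here and in all the variants below, MAP means $1$-BAP, and BAP means $\lambda$-BAP for some $\lambda$. The following notion comes from \cite{LLO}.

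\begin{definition}[Lima--Lima--Oja]\label{def}
{\rm The space $X$ has the} $\lambda$-BAP for $\A$ {\rm if, given a Banach space $Y$ and $T\in\A(X;Y)$, one can find a net $(S_\alpha)$ in $\F(X)$ that tends to $I_X$ uniformly on compact sets and satisfies $\limsup_\alpha\|TS_\alpha\|_\A\le\lambda\|T\|_\A$.}
\end{definition}

The choice $\A=\mL$ gives the $\lambda$-BAP. The choice $\A=\W$ gives the \textit{weak $\lambda$-BAP} of Lima and Oja, who proved that $X$ has the weak MAP whenever $X^*$ has the AP \cite{LO}.

Lassalle, Oja and Turco \cite{LOT} introduced two weakenings of Definition~\ref{def}. In the \textit{weak $\lambda$-BAP for $\A$}, the net $(S_\alpha)$ need only converge pointwise. In the \textit{local $\lambda$-BAP for $\A$}, the operators $TS_\alpha$ are replaced by arbitrary finite rank operators that tend to $T$ pointwise. Thus
$$
\lambda\text{-BAP}\Rightarrow\lambda\text{-BAP for }\A\Rightarrow\text{weak }\lambda\text{-BAP for }\A\Rightarrow\text{local }\lambda\text{-BAP for }\A,
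$$
and they proved that the last two implications can be strict. Their main characterization \cite[Theorem~2.6]{LOT} shows that the second implication is an equivalence for closed ideals. So is the third for injective closed ideals. They also identified the $\lambda$-BAP for the smallest closed ideal $\overF$ with the weak $\lambda$-BAP \cite[Proposition~2.3]{LOT}. Hence every closed ideal $\A$ satisfies
\begin{equation}\label{chain}
\lambda\text{-BAP}\ \Rightarrow\ \lambda\text{-BAP for }\A\ \Rightarrow\ \text{weak }\lambda\text{-BAP}.
\end{equation}
One says that $\A$ \textit{yields the BAP} if the first implication in \eqref{chain} is an equivalence for all $\lambda$, and that $\A$ \textit{yields the weak BAP} if the second one is.

Two questions about \eqref{chain} are left open in \cite{LOT}. One asks whether the first implication is ever strict. The other is \cite[Problem~5.3]{LLO}: \textit{is there a largest closed ideal yielding the weak BAP?} The best positive result on the latter is in \cite{Lis}.

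\begin{theorem}[Lissitsin]\label{Lis}
The weak $\lambda$-BAP implies the $\lambda$-BAP for $\RN^{dual}$.
\end{theorem}

Negative results are very recent. A preprint of OpenAI \cite[Corollary~1.3]{OAI} gives, for each $n$, a renorming of $\ell_1$ that fails the $n$-BAP. Ma \cite{Ma} observed that the $c_0$-sum of these spaces fails the BAP although its dual has the AP, so that it has the weak MAP. It follows that no ideal contained in $\RN^{dual}$ and closed yields the BAP, and that no closed ideal containing $I_{\ell_1}$ yields the weak BAP. This leaves Problem~5.3 undecided, since many non-Asplund operators fix no copy of $\ell_1$.

We settle both equivalences in \eqref{chain} for every closed ideal $\A$ (Theorems~\ref{main weak} and~\ref{main BAP}):
$$
\begin{array}{lcl}
\A\text{ yields the weak BAP}&\Longleftrightarrow&\A\subset\RN^{dual},\\[3pt]
\A\text{ yields the BAP}&\Longleftrightarrow&I_{\ell_\infty}\in\A .
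\end{array}
$$
In particular Problem~5.3 has a positive answer, and Lissitsin's theorem is optimal. When one of these conditions fails, the corresponding implication cannot be reversed even with a loss in the constant. Our proofs do not use \cite{OAI} or \cite{Ma}. Non-closed ideals behave differently (Remark~\ref{non closed}), and we do not classify them.

Section~\ref{Sec: tools} contains a trace criterion for the failure of the BAP for $\A$ and some kernels on the Cantor group. In Section~\ref{Sec: weak} we construct one space that rules out all closed ideals not contained in $\RN^{dual}$ (Theorem~\ref{one space}). The same construction gives a space without copies of $\ell_1$ that fails the BAP and whose dual has the AP (Corollary~\ref{no l1}). Section~\ref{Sec: BAP} identifies the closed ideals yielding the BAP, first for all spaces and then for separable ones (Theorem~\ref{separable}). It ends with the classical ideals whose BAP is strictly intermediate (Corollary~\ref{examples}).
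\medskip

Our references are \cite{Pie,DF} for operator ideals and \cite{AK} for classical Banach spaces. For a probability measure $\nu$, an operator $L_1(\nu)\to L_\infty(\nu)$ is identified with its kernel, so that its norm is the essential supremum of the modulus of the kernel. The inclusion $L_\infty(\nu)\subset L_1(\nu)$ is left implicit in compositions. We put $\langle f,g\rangle=\int fg\,d\nu$, and $f\otimes g$ is the kernel $f(\omega)g(\omega')$, that is, the operator $h\mapsto\langle g,h\rangle f$. Traces are only taken of finite rank operators. The letter $C$ denotes absolute constants.

\section{A trace criterion and some kernels on the Cantor group}\label{Sec: tools}

All our examples will come from part (b) of the following lemma.

\begin{lemma}\label{trace}
Let $\nu$ be a probability measure and let $B\colon X\to L_\infty(\nu)$ be an operator.
\begin{enumerate}[\upshape (a)]
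\item If $\Phi\colon X^*\to L_\infty(\nu)$ is an operator and $S=\sum_l x_l^*(\cdot)x_l\in\F(X)$, then
$$\Big|\sum_l\langle\Phi x_l^*,Bx_l\rangle\Big|\le\|\Phi\|\,\|BS\|.$$
\item Let $A\colon L_1(\nu)\to X$ be an operator such that $AB$ has finite rank, $\tr(AB)=1$ and $\|BA\|\le\ep$. Then $X$ has an equivalent norm for which $\|B\|\le\ep$ and $\liminf_\alpha\|BS_\alpha\|\ge1$ for every net $(S_\alpha)$ in $\F(X)$ tending pointwise to $I_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each character $\chi$ of $L_\infty(\nu)$,
$$
\Big|\sum_l\chi(\Phi x_l^*)\chi(Bx_l)\Big|=|\chi(\Phi S^*B^*\chi)|\le\|\Phi\|\,\|BS\|.
$$
So the function $\sum_l(\Phi x_l^*)(Bx_l)$ is bounded by $\|\Phi\|\,\|BS\|$, and (a) follows.

For (b), use the norm $|x|=\max\{\|x\|/\|A\|,\ \|Bx\|_\infty/\ep\}$. With respect to it, $\|A\|\le1$ and $\|B\|\le\ep$. Part (a) with $\Phi=A^*$ gives $|\tr(ABS)|\le\|BS\|$ for all $S\in\F(X)$. Since $AB$ has finite rank, $\tr(ABS_\alpha)\to\tr(AB)=1$.
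\end{proof}

Let $\Delta=\{-1,1\}^{\mathbb N}$, with Haar measure $\mu$ and coordinate functions $r_k$. Let $\T$ be the tree of finite sequences of signs. For $t\in\T$, let $|t|$ be its length, $\Delta_t$ the set of $\omega\in\Delta$ that extend $t$, and $h_t=1_{\Delta_t}r_{|t|+1}$. The first $n$ coordinates of $\omega$ form the node $\omega|n$. A Walsh function has \textit{level} $k$ if $r_k$ is its last factor, and $W_k$ is the set of the $2^{k-1}$ Walsh functions of level $k$. Put
$$
P_k=2^{1-k}\sum_{w\in W_k}w\otimes w=\sum_{|t|=k-1}h_t\otimes h_t .
$$
If $\omega$ and $\omega'$ first differ at coordinate $m\le\infty$, then $P_k(\omega,\omega')$ equals $1$, $-1$ or $0$ according as $k<m$, $k=m$ or $k>m$. Consequently
\begin{equation}\label{interlace}
\sum_{n\ge1}|P_{2n}(\omega,\omega')-P_{2n+1}(\omega,\omega')|\le2\qquad(\omega,\omega'\in\Delta),
\end{equation}
since at most one term is nonzero.

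The next lemma is a form of the random splitting of characters used by Davie \cite{Dav}. For $k\ge2$ set $n_k=4^{k-2}$ and $\eta_k=16\sqrt k\,2^{-k}$, so that $|W_{2k}|=8n_k$.

\begin{lemma}\label{split}
\begin{enumerate}[\upshape (a)]
\item For each $k\ge2$, the set $W_{2k}$ can be listed, up to signs, as $(w^k_{a,j})_{a\le8,\,j\le n_k}$ in such a way that
$$
\Big\|\frac1{n_k}\sum_jw^k_{a,j}\otimes w^k_{b,j}-\delta_{ab}P_{2k}\Big\|\le\eta_k\qquad(a,b\le8).
$$
\item There is an orthonormal system $\{a_{k,j},b_{k,j}\colon k\ge2,\ j\le n_{k+1}\}$, with $a_{k,j}\in\pm W_{2k}$ and $b_{k,j}\in\pm W_{2k+2}$, such that the averages over $j$ of
$$
a_{k,j}\otimes a_{k,j}-P_{2k},\qquad b_{k,j}\otimes b_{k,j}-P_{2k+2},\qquad a_{k,j}\otimes b_{k,j}
$$
all have norm at most $\eta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $W_{2k}$ into $n_k$ groups of eight. Order each group at random and give each function a random sign, all independently. Let $w^k_{a,j}$ be the $a$-th function of the $j$-th group. For fixed $a,b,\omega,\omega'$, the variables $w^k_{a,j}(\omega)w^k_{b,j}(\omega')$, $j\le n_k$, are independent and have modulus one. Their average has expectation $\delta_{ab}P_{2k}(\omega,\omega')$. By Hoeffding's inequality, it deviates from this value by more than $\eta_k$ with probability at most $2\exp(-n_k\eta_k^2/2)=2e^{-8k}$. There are at most $64\cdot16^k$ such events, and $128\cdot 16^ke^{-8k}<1$. This proves (a).

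For (b), let $(a_{k,j})_j$ list the $4n_k=n_{k+1}$ functions $w^k_{a,i}$ with $a\le4$, and let $b_{k,j}=\pm w^{k+1}_{8,j}$. The first two estimates follow from (a). If the signs are chosen at random, the third holds with positive probability by the same argument.
\end{proof}

\section{Closed ideals yielding the weak BAP}\label{Sec: weak}

The \textit{Haar operator} $H\colon\ell_1(\T)\to L_\infty(\mu)$ is defined by $He_t=1_{\Delta_t}$. We use the following theorem from \cite{Ste} (see also \cite{Bro}).

\begin{theorem}[Stegall]\label{Ste}
If an operator $T$ is not Asplund, then there are operators $U$ and $V$ with $H=VTU$.
\end{theorem}

It is convenient to run two constructions at once. Put $g_t=e_{(t,1)}-e_{(t,-1)}$, and let $Y$ be the completion of the finitely supported functions on $\T$ under the norm
$$
\|\xi\|_Y=\tfrac12\Big\|\sum_t\xi(t)g_t\Big\|.
$$
In the \textit{first case} the norm on the right is that of $\ell_1(\T)$, so that $Y=\ell_1(\T)$. In the \textit{second case} it is that of the James tree space $JT$, namely the supremum of $(\sum_i|\sum_{t\in s_i}x(t)|^2)^{1/2}$ over finite families of disjoint segments $s_i$ of $\T$.

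In both cases $\|\xi\|_Y\le\|\xi\|_1$, and restriction to the nodes of length at most $n$ is a contraction on $Y$. Also, $H_0e_t=h_t$ defines an operator $H_0\colon Y\to L_\infty(\mu)$. In the first case $H_0$ factors through $H$, because $Hg_t=h_t$.

\begin{proposition}\label{construction}
In either case, for each $\ep>0$ there are finite-dimensional spaces $G_m$, a closed subspace $X$ of $(\sum G_m)_{c_0}\oplus_\infty Y$, and operators $A\colon L_1(\mu)\to X$, $B\colon X\to L_\infty(\mu)$ and $R\colon X\to Y$ with the following properties.
\begin{enumerate}[\upshape (a)]
\item $B-H_0R$ is approximable.
\item $AB$ has finite rank, $\tr(AB)=1$ and $\|BA\|\le\ep$.
\item $X^*$ has the BAP.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $p\ge2$ and put $k_0=2^p$. We shall obtain $\|BA\|\le C2^{-p}$, so it will be enough to take $p$ large.

\smallskip
\noindent\textit{Step 1: the kernels.} With the system of Lemma~\ref{split}(b), put $z_{k,j}=a_{k,j}+b_{k,j}$ and
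$$
\Pi_k=\frac1{n_{k+1}}\sum_jz_{k,j}\otimes(a_{k,j}-b_{k,j}),\qquad
Q_k=\frac1{n_{k+1}}\sum_jz_{k,j}\otimes a_{k,j}.
$$
Let $Z=\spn\{z_{k,j}\colon k\ge k_0,\ j\le n_{k+1}\}$ and $F=\spn\{b_{k_0-1,j}\colon j\le n_{k_0}\}$. Let $K$ be the average over $j$ of $b_{k_0-1,j}\otimes b_{k_0-1,j}$. By orthonormality,
\begin{equation}\label{annihilate}
\Pi_k(F+Z)=0\ \ (k\ge k_0),\qquad K(Z)=0,\qquad K|_F=I_F/\dim F.
\end{equation}
By Lemma~\ref{split}(b),
\begin{equation}\label{errors}
\|\Pi_k-P_{2k}+P_{2k+2}\|\le4\eta_k,\quad \|Q_k-P_{2k}\|\le2\eta_k,\quad \|K-P_{2k_0}\|\le\eta_{k_0-1}.
\end{equation}

For $n\ge k_0$ put $M_n=K-\sum_{k_0\le k<n}\Pi_k$. Then
$$
M_n-P_{2n}=(K-P_{2k_0})-\sum_{k_0\le k<n}(\Pi_k-P_{2k}+P_{2k+2}).
$$
Since $\sum_{k\ge n-1}\eta_k\le C/n$, these kernels converge uniformly to a kernel $G$ with $\|G\|\le C2^{-p}$ and $\|M_n-P_{2n}-G\|\le C/n$. For $m\ge p$ let $I_m=\{2^m,\dots,2^{m+1}-1\}$ and
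$$
T_m=2^{-m}\sum_{n\in I_m}M_n,\qquad D_m=2^{-m}\sum_{n\in I_m}P_{2n+1}.
$$
Put $T_{p-1}=D_{p-1}=0$. By \eqref{interlace}, $\|T_m-D_m-G\|\le C2^{-m}$ for $m\ge p$. Hence, for all $m\ge p$,
\begin{equation}\label{increments}
\|T_m-D_m\|\le C2^{-p},\qquad\|(T_m-T_{m-1})-(D_m-D_{m-1})\|\le C2^{-m}.
\end{equation}

\smallskip
\noindent\textit{Step 2: the space.} Let $\Gamma_m=\{t\in\T\colon|t|=2n\text{ for some }n\in I_m\}$ for $m\ge p$, and $\Gamma_{p-1}=\emptyset$. For $\omega\in\Delta$ and $\sigma\in\{-1,1\}^{I_m}$ put
$$
\zeta_m(\omega,\sigma)=2^{-m}\sum_{n\in I_m}\sigma_nr_{2n+1}(\omega)e_{\omega|2n}.
$$
This vector is supported on $\Gamma_m$, has $\ell_1$-norm one and satisfies
$$
H_0\zeta_m(\omega,\sigma)=2^{-m}\sum_{n\in I_m}\sigma_nP_{2n+1}(\cdot,\omega).
$$
Write $\zeta_m(\omega)$ when all the signs are $1$, and put $\zeta_{p-1}(\omega)=0$. Thus $H_0\zeta_m(\omega)=D_m(\cdot,\omega)$. Consider the pairs
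\begin{align*}
\alpha_m(\omega)&=\big((T_m-T_{m-1})(\cdot,\omega),\ \zeta_m(\omega)-\zeta_{m-1}(\omega)\big),\\
\beta_m(\omega,\sigma)&=\Big(2^{-m}\sum_{n\in I_m}\sigma_nQ_n(\cdot,\omega),\ \zeta_m(\omega,\sigma)\Big).
\end{align*}
For a fixed $m\ge p$ there are finitely many of them. Let $G_m$ be their linear span, normed so that their absolutely convex hull is the unit ball.

Let $(y,\xi)$ belong to this ball. Then $y\in F+Z$, the vector $\xi$ is supported on $\Gamma_{m-1}\cup\Gamma_m$, and its restriction to each of these two sets has $\ell_1$-norm at most one. Moreover,
\begin{equation}\label{close}
\|y-H_0\xi\|_\infty\le C2^{-m}.
\end{equation}
Indeed, for $\alpha_m(\omega)$ this is \eqref{increments}, and for $\beta_m(\omega,\sigma)$ it follows from \eqref{interlace} and \eqref{errors}.

For a finitely supported sequence $x=(x_m)_{m\ge p}$ with $x_m=(y_m,\xi_m)\in G_m$, put
$$
Rx=\sum_m\xi_m,\qquad Bx=\sum_my_m,\qquad\|x\|=\max\Big\{\max_m\|x_m\|_{G_m},\ \|Rx\|_Y\Big\}.
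$$
Let $X$ be the completion, and let $j\colon X\to(\sum G_m)_{c_0}$ be the natural map. Then $x\mapsto(jx,Rx)$ embeds $X$ isometrically in $(\sum G_m)_{c_0}\oplus_\infty Y$. By \eqref{close}, the series
$$
(B-H_0R)x=\sum_m(y_m-H_0\xi_m)
$$
is a sum of finite rank operators with summable norms. Thus $B$ extends to $X$ and (a) holds. The range of $B$ lies in the uniform closure of $F+Z$.

\smallskip
\noindent\textit{Step 3: the operator $A$.} For a Walsh polynomial $f$, put
$$
Af=\Big(\int f(\omega)\alpha_m(\omega)\,d\mu(\omega)\Big)_{m\ge p}.
$$
We have $\Pi_kf=0$ for large $k$, so $T_mf$ is eventually constant. Also,
\begin{equation}\label{coefficients}
\int f(\omega)\zeta_m(\omega)\,d\mu(\omega)=2^{-m}\sum_{t\in\Gamma_m}\langle h_t,f\rangle e_t,
\end{equation}
which vanishes for large $m$. Hence $Af$ is finitely supported, and telescoping gives $RAf=0$. Therefore $\|Af\|\le\|f\|_1$, and $A$ extends to $L_1(\mu)$. Telescoping also gives $BAf=T_mf=(T_m-D_m)f$ for large $m$. So $\|BA\|\le C2^{-p}$ by \eqref{increments}.

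Now let $f\in F+Z$. It is a combination of Walsh functions of even level, while $h_t\in\spn W_{|t|+1}$ and $|t|+1$ is odd for $t\in\Gamma_m$. So \eqref{coefficients} vanishes for every $m$. By \eqref{annihilate}, $T_mf=Kf$ for every $m\ge p$. Thus $Af=\iota Kf$, where $\iota\colon F\to X$ places $(y,0)$ in the coordinate $p$. By continuity $AB=\iota KB$. Since $B\iota y=y$ for $y\in F$, we obtain $\tr(AB)=\tr(K|_F)=1$. This proves (b).

\smallskip
\noindent\textit{Step 4: the dual space.} Let $S_N$ keep the coordinates $m\le N$ of a finitely supported $x$ and delete the others. Then $RS_Nx$ is the sum of the restriction of $Rx$ to $\Gamma_p\cup\dots\cup\Gamma_{N-1}$ and the restriction of $\xi_N$ to $\Gamma_N$. So $S_N$ extends to a finite rank operator on $X$ of norm at most $2$.

Let $V$ be the closure of the range of $j^*\colon(\sum G_m^*)_{\ell_1}\to X^*$, and let $q\colon X^*\to X^*/V$ be the quotient map. We have $S_N^*v\to v$ for $v\in V$, and hence
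\begin{equation}\label{tail}
\limsup_N\|(I-S_N^*)x^*\|\le3\|qx^*\|\qquad(x^*\in X^*).
\end{equation}
By the Hahn--Banach theorem, every $x^*\in X^*$ can be written as
\begin{equation}\label{HB}
x^*=j^*g+R^*\varphi,\qquad\|g\|+\|\varphi\|=\|x^*\|.
\end{equation}
In particular $qR^*\colon Y^*\to X^*/V$ is onto. We claim that $X^*/V$ has the BAP.

Consider the first case, where $Y^*=\ell_\infty(\T)$. For $\varphi\in\ell_\infty(\T)$ put $\rho_{p-1}(\varphi)=0$ and
$$
\rho_m(\varphi)=\max_{\omega\in\Delta}2^{-m}\sum_{n\in I_m}|\varphi(\omega|2n)|\qquad(m\ge p).
$$
Testing on the vectors $\beta_m(\omega,\sigma)$ for the lower bound, and on all the generators of $G_m$ for the upper bound, we get
$$
\rho_m(\varphi)\le\|(R^*\varphi)|_{G_m}\|\le\rho_m(\varphi)+\rho_{m-1}(\varphi).
$$
Therefore $R^*\varphi$ is in the range of $j^*$ if and only if $\varphi$ belongs to
$$
J=\Big\{\varphi\in\ell_\infty(\T)\colon\sum_m\rho_m(\varphi)<\infty\Big\}.
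$$
It follows that $\overline J\subset\ker qR^*$. Conversely, let $R^*\varphi\in V$ and $\delta>0$. Choose $g$ with $\|R^*\varphi-j^*g\|<\delta$. By \eqref{HB}, $R^*\varphi-j^*g=j^*g'+R^*\varphi'$ with $\|\varphi'\|<\delta$, and then $\varphi-\varphi'\in J$. Hence $\ker qR^*=\overline J$. But $J$ is an ideal of the algebra $\ell_\infty(\T)$. So $X^*/V\simeq\ell_\infty(\T)/\overline J$ is isomorphic to a space of continuous functions on a compact set, and it has the BAP.

In the second case $Y$ embeds in $JT$, so $qR^*$ gives a surjection $JT^*\to X^*/V$. This surjection annihilates the coordinate functionals, because $(Rx)(t)$ depends on at most two coordinates of $x$. The quotient of $JT^*$ by the closed span of the coordinate functionals is a Hilbert space \cite{LS}. Thus $X^*/V$ is isomorphic to a Hilbert space, and the claim is proved.

Let $X^*/V$ have the $c$-BAP. Given $x_1^*,\dots,x_l^*\in X^*$ and $\delta>0$, choose $U\in\F(X^*/V)$ with $\|U\|\le c$ and $\|Uqx_i^*-qx_i^*\|<\delta$ for all $i$. Let $s$ be a linear right inverse of $q$ defined on the range of $U$, and put
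$$
U_N=S_N^*+(I-S_N^*)sUq\in\F(X^*).
$$
As the domain of $s$ is finite-dimensional, \eqref{tail} gives $\limsup_N\|(I-S_N^*)s\|\le3$. So $\limsup_N\|U_N\|\le2+3c$. Moreover,
$$
x_i^*-U_Nx_i^*=(I-S_N^*)(x_i^*-sUqx_i^*),
$$
and by \eqref{tail} the upper limit of the norm of this vector is at most $3\delta$. Hence $X^*$ has the $(3+3c)$-BAP, which proves (c).
\end{proof}

\begin{theorem}\label{one space}
There is a separable Banach space $X$ such that $X^*$ has the AP and $X$ fails the BAP for every closed operator ideal $\A\not\subset\RN^{dual}$.
\end{theorem}

\begin{proof}
Apply the first case of Proposition~\ref{construction} with $\ep=1/n$ to get $X_n$ and $B_n$. Give $X_n$ the norm provided by Lemma~\ref{trace}(b), and let $X=(\sum X_n)_{\ell_2}$. The AP is preserved by isomorphisms and by $\ell_2$-sums, so $X^*$ has the AP.

Let $\A$ be closed and not contained in $\RN^{dual}$. By Theorem~\ref{Ste}, $\A$ contains $H$, hence $H_0$. As $\overF\subset\A$, it contains every $B_n$. Let $\pi_n\colon X\to X_n$ be the coordinate projection. Then $B_n\pi_n\in\A$ and $\|B_n\pi_n\|\le1/n$. If a net $(S_\alpha)$ in $\F(X)$ tends pointwise to $I_X$, then $\pi_nS_\alpha|_{X_n}$ tends pointwise to $I_{X_n}$, so $\liminf_\alpha\|B_n\pi_nS_\alpha\|\ge1$. Thus $X$ fails the $\lambda$-BAP for $\A$ whenever $\lambda<n$, and $n$ is arbitrary.
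\end{proof}

We can now answer \cite[Problem~5.3]{LLO}.

\begin{theorem}\label{main weak}
For a closed operator ideal $\A$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\A\subset\RN^{dual}$.
\item $\A$ yields the weak BAP.
\item Every separable Banach space whose dual has the AP has the BAP for $\A$.
\end{enumerate}
In particular, $\RN^{dual}$ is the largest closed ideal yielding the weak BAP.
\end{theorem}

\begin{proof}
Theorem~\ref{Lis} and \eqref{chain} show that (i) implies (ii). A space whose dual has the AP has the weak MAP \cite{LO}, so (ii) implies (iii). By Theorem~\ref{one space}, (iii) implies (i).
\end{proof}

By a classical theorem going back to Grothendieck, the AP of $X^*$ implies the MAP of $X$ and of $X^*$ when $X^*$ has the Radon--Nikod\'ym property. The example in \cite{Ma} is a sum of copies of $\ell_1$. It is therefore natural to ask whether the absence of $\ell_1$ from $X$ would suffice. It does not.

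\begin{corollary}\label{no l1}
There is a separable Banach space $X$ containing no isomorphic copy of $\ell_1$ such that $X^*$ has the AP, while $X$ and $X^*$ fail the BAP.
\end{corollary}

\begin{proof}
Form $X=(\sum X_n)_{\ell_2}$ as in Theorem~\ref{one space}, now using the second case of Proposition~\ref{construction}. As before, $X^*$ has the AP and $X$ fails the BAP for $\mL$, which is the BAP. Then $X^*$ fails it too, since the BAP passes to preduals.

The space $JT$ does not contain $\ell_1$ \cite{Jam,LS}, and $(\sum G_m)_{c_0}$ has a separable dual. By Rosenthal's $\ell_1$-theorem, every bounded sequence in $X_n$ has a weakly Cauchy subsequence. A diagonal argument gives the same in $X$, so $X$ does not contain $\ell_1$.
\end{proof}

\begin{remark}
{\rm The kernels $\Pi_k$ and their telescoping sum follow Davie's version \cite{Dav} of Enflo's counterexample. Renorming and then summing is the scheme of Figiel and Johnson \cite{FJ}, and the last paragraph of Step~4 is the three-space argument of Godefroy and Saphar \cite{GS}. Two further ingredients are needed to reach the Haar operator. Averaging over $I_m$ moves the large part of $M_n$ from the even levels, where $Z$ lives, to the odd levels, whose Haar coefficients vanish on $Z$. The vectors $\beta_m$ then force $\ker qR^*$ to be an ideal of $\ell_\infty(\T)$.}
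\end{remark}

\section{Closed ideals yielding the BAP}\label{Sec: BAP}

We begin by showing that operators into $\ell_\infty$ detect the $\lambda$-BAP. This is obvious for separable spaces, and the point is to remove separability.

\begin{proposition}\label{test}
Suppose that for every operator $T\colon X\to\ell_\infty$ there is a net $(S_\alpha)$ in $\F(X)$ tending pointwise to $I_X$ with $\limsup_\alpha\|TS_\alpha\|\le\lambda\|T\|$. Then $X$ has the $\lambda$-BAP.
\end{proposition}

\begin{proof}
Suppose that $X$ fails the $\lambda$-BAP. Separation in the weak operator topology gives $u=\sum_iu_i^*(\cdot)u_i\in\F(X)$ with $\tr u>\lambda$ and $|\tr(uS)|\le\|S\|$ for all $S\in\F(X)$. The last condition says that $u$ has integral norm at most one. Hence (see \cite[Section~10]{DF}) there are a probability measure $\nu$ and contractions $\Phi\colon X^*\to L_\infty(\nu)$ and $B\colon X\to L_\infty(\nu)$ such that
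\begin{equation}\label{integral}
x^*(ux)=\langle\Phi x^*,Bx\rangle\qquad(x\in X,\ x^*\in X^*).
\end{equation}

By \cite{SY}, there is a separable subspace $X_0$ of $X$ that contains the $u_i$ and admits a linear map $\Psi\colon X_0^*\to X^*$ of norm one with $(\Psi\psi)|_{X_0}=\psi$. Let $\Sigma$ be a countably generated $\sigma$-algebra for which the functions in $B(X_0)$ are measurable. After composing $\Phi$ with the conditional expectation onto $\Sigma$, we may assume that $\Phi$ takes values in $L_\infty(\Sigma)$. Formula \eqref{integral} remains true for $x\in X_0$.

Let $B_0=B|_{X_0}$, and define a contraction $T\colon X\to L_\infty(\Sigma)$ by
$$
\langle f,Tx\rangle=(\Psi B_0^*f)(x)\qquad(f\in L_1(\Sigma)).
$$
The operator $u'=\sum_i\Psi(u_i^*|_{X_0})(\cdot)u_i$ has the same trace as $u$. Since $B_0^*\Phi x^*=(u^*x^*)|_{X_0}$, we have $\langle\Phi x^*,Tx\rangle=x^*(u'x)$ for all $x\in X$ and $x^*\in X^*$. By Lemma~\ref{trace}(a), $|\tr(u'S)|\le\|TS\|$ for all $S\in\F(X)$.

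Finally, $L_\infty(\Sigma)$ is the dual of a separable space, so it embeds isometrically in $\ell_\infty$. The hypothesis applied to $T$ gives $\tr u'\le\lambda$, a contradiction.
\end{proof}

For the converse direction we need renormings of $\ell_\infty$ and $C[0,1]$ with large BAP constants. For $\ell_\infty$ one could take the duals of the norms in \cite{OAI}. We give a different construction that covers both spaces. It starts from the spectral gap argument familiar from the uniqueness of invariant means \cite{Rsb}.

Let $\mathbb F_2$ be the free group on two generators, and let $\Omega=\{-1,1\}^{\mathbb F_2}$ carry the product probability $\nu$. Let $r$ be the coordinate at the identity. The shifts by the two generators induce isometries $U_1,U_2$ of $L_1(\nu)$ and of $L_\infty(\nu)$.

\begin{lemma}\label{commutator}
There are operators $v_1,v_2\colon L_1(\nu)\to L_\infty(\nu)$ such that
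$$r\otimes r=\sum_{i=1}^2(U_iv_i-v_iU_i).$$
\end{lemma}

\begin{proof}
Let $\tau_1,\tau_2$ be the diagonal shifts on $\Omega\times\Omega$. Being torsion-free, $\mathbb F_2$ permutes the nonconstant Walsh functions on $\Omega\times\Omega$ freely. So its representation on the mean zero functions in $L_2$ is a multiple of the regular representation. As $\mathbb F_2$ is not amenable, there is $c$ such that
$$
\Big\|s-\int s\Big\|_2^2\le c\sum_i\|s\circ\tau_i-s\|_2^2\qquad(s\in L_2(\nu\times\nu)).
$$
For an indicator function $s$ this inequality reads
$$
\Big\|s-\int s\Big\|_1\le2c\sum_i\|s\circ\tau_i-s\|_1 .
$$
Integrating over level sets extends the latter to all $s\in L_1(\nu\times\nu)$.

Since $r\otimes r$ has mean zero, $(s\circ\tau_i-s)_{i=1,2}\mapsto\int(r\otimes r)s$ is a well-defined bounded functional on a subspace of $L_1\oplus L_1$. Extending it, we obtain bounded kernels $u_1,u_2$ with
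$$
r\otimes r=\sum_i(u_i\circ\tau_i^{-1}-u_i)=\sum_i(U_i^{-1}u_iU_i-u_i).
$$
Take $v_i=-U_i^{-1}u_i$.
\end{proof}

\begin{proposition}\label{renorm}
For every $\lambda$, each of the spaces $\ell_\infty$ and $C[0,1]$ has an equivalent norm that fails the $\lambda$-BAP.
\end{proposition}

\begin{proof}
Let $\C$ be either $L_\infty(\nu)$ or its closed subalgebra generated by $C(\Omega)$ and the ranges of $v_1$ and $v_2$. This subalgebra is separable and has an uncountable spectrum. By the theorems of Pe{\l}czy\'nski and Milutin (see \cite{AK}), all finite powers of $\C$ are isomorphic to $\ell_\infty$ for the first choice and to $C[0,1]$ for the second.

Define $A_0\colon L_1(\nu)^5\to\C^3$ and $B_0\colon\C^3\to L_\infty(\nu)^5$ by
\begin{align*}
A_0(f_1,\dots,f_5)&=\big(v_1(f_1-U_1f_2),\ v_2(f_3-U_2f_4),\ \langle r,f_5\rangle r\big),\\
B_0(y_1,y_2,y_3)&=(-U_1y_1,\ -y_1,\ -U_2y_2,\ -y_2,\ y_3).
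\end{align*}
Then $A_0B_0y=(0,0,\langle r,y_3\rangle r)$, so $A_0B_0$ has rank one and trace one. The operator $B_0A_0$ is a matrix $(N_{ab})_{a,b\le5}$ of bounded kernels. Its diagonal entries are $-U_1v_1$, $v_1U_1$, $-U_2v_2$, $v_2U_2$ and $r\otimes r$, and their sum is zero by Lemma~\ref{commutator}.

Fix $k\ge2$. Write $n=n_k$ and $w_{a,j}=w^k_{a,j}$ as in Lemma~\ref{split}(a), and let $X=(\C^3)^n$. For $f\in L_1(\nu\times\mu)$ put $f_{a,j}=\int f(\cdot,\omega)w_{a,j}(\omega)\,d\mu(\omega)$. Define $A\colon L_1(\nu\times\mu)\to X$ and $B\colon X\to L_\infty(\nu\times\mu)$ by
$$
Af=\frac1n\big(A_0(f_{1,j},\dots,f_{5,j})\big)_{j\le n},\qquad B(x_j)_{j\le n}=\sum_{j\le n}\sum_{a\le5}(B_0x_j)_a\,w_{a,j}.
$$
By orthonormality, $AB$ is the direct sum of $n$ copies of $A_0B_0/n$, so it has finite rank and trace one. The kernel of $BA$ is
$$
\sum_{a,b\le5}N_{ab}\cdot\frac1n\sum_jw_{a,j}\otimes w_{b,j},
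$$
where the first factor acts on $\Omega$ and the second on $\Delta$. Since $\sum_aN_{aa}=0$, Lemma~\ref{split}(a) gives $\|BA\|\le\eta_k\sum_{a,b}\|N_{ab}\|$. This is less than $1/\lambda$ for large $k$, and Lemma~\ref{trace}(b) applies.
\end{proof}

\begin{theorem}\label{main BAP}
For a closed operator ideal $\A$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $I_{\ell_\infty}\in\A$.
\item $\A$ yields the BAP.
\item Every Banach space with the MAP for $\A$ has the BAP.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then $\A$ contains all operators into $\ell_\infty$, and Proposition~\ref{test} gives (ii). Clearly (ii) implies (iii).

Suppose that (i) fails. Let $E_n$ be a renorming of $\ell_\infty$ without the $n$-BAP, and let $X=(\sum E_n)_{\ell_2}$. Then $X$ fails the BAP. Each $E_n^*$ is isomorphic to an $L_1$-space, so $X^*$ has the AP and $X$ has the weak MAP.

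Let $T\in\A$ have domain $X$. A non-weakly compact operator on $\ell_\infty$ is an isomorphism on some copy of $\ell_\infty$ \cite{Ros1}. As $\ell_\infty$ is injective, $I_{\ell_\infty}$ factors through any such operator. Hence each $T|_{E_n}$ is weakly compact. A bounded subset of $(\sum E_n^*)_{\ell_2}$ is relatively weakly compact when all its coordinate projections are. So $T^*$, and therefore $T$, is weakly compact. It follows that $X$ has the MAP for $\A$, and (iii) fails.
\end{proof}

For separable spaces the threshold is lower.

\begin{theorem}\label{separable}
For a closed operator ideal $\A$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\A$ contains an isomorphic embedding of $C[0,1]$ into $\ell_\infty$.
\item For every $\lambda$, each separable space with the $\lambda$-BAP for $\A$ has the $\lambda$-BAP.
\item Every separable Banach space with the MAP for $\A$ has the BAP.
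\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and let $X$ be separable. Since $X$ embeds in $C[0,1]$ and $\ell_\infty$ is injective, $\A$ contains every operator from $X$ to $\ell_\infty$. An isometric embedding is among these, which gives (ii). Clearly (ii) implies (iii).

Suppose that (i) fails. Let $X=(\sum E_n)_{\ell_2}$, where $E_n$ is a renorming of $C[0,1]$ without the $n$-BAP. As above, $X$ fails the BAP and has the weak MAP.

Let $T\in\A$ have domain $X$. By the injectivity of $\ell_\infty$, the operator $T$ is not an isomorphism on any copy of $C[0,1]$. An operator on $C[0,1]$ with this property has an adjoint with separable range \cite{Ros2}. Applying this to each $T|_{E_n}$, we see that $T^*$ has separable range, so $T$ is Asplund. By Theorem~\ref{Lis}, $X$ has the MAP for $\A$, and (iii) fails.
\end{proof}

By \cite[Corollary~2.10 and Proposition~2.13]{LOT}, Theorems~\ref{one space}, \ref{main weak}, \ref{main BAP} and~\ref{separable} also hold with the weak BAP for $\A$ in place of the BAP for $\A$. When $\A$ is injective, they hold with the local BAP for $\A$ as well.

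We can now place all the ideals listed after \cite[Proposition~2.13]{LOT}. The compact, weakly compact, Banach--Saks, absolutely continuous and Asplund operators lie in $\RN^{dual}$, so they yield the weak BAP. The remaining ones are strictly intermediate.

\begin{corollary}\label{examples}
Let $\A$ be the ideal of Rosenthal, strictly singular, Radon--Nikod\'ym, completely continuous, weakly completely continuous, unconditionally converging or separable range operators. Then the weak MAP does not imply the BAP for $\A$, and the MAP for $\A$ does not imply the BAP.
\end{corollary}

\begin{proof}
None of these closed ideals contains $I_{\ell_\infty}$. By Theorems~\ref{one space} and~\ref{main BAP}, it suffices to check that each contains the non-Asplund operator $H$. The last five contain $I_{\ell_1}$, hence $H$. Since $H$ factors through $JT$, it is a Rosenthal operator. It is then strictly singular, because every infinite-dimensional closed subspace of $\ell_1$ contains $\ell_1$.
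\end{proof}

\begin{remark}\label{non closed}
{\rm Closedness cannot be dropped from Theorem~\ref{main weak} or Theorem~\ref{main BAP}. The ideal $\I$ of integral operators is contained in $\W$ and does not contain $I_{\ell_\infty}$. Nevertheless, the $\lambda$-BAP for $\I$, taken with the integral norm, is the $\lambda$-BAP \cite[Theorem~2.1]{LLO}.}
\end{remark}

\end{document}
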